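\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Yr}{Y_{\mathrm{reg}}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{Smooth limits of plane curves and Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

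\begin{abstract}
We show that every smooth limit of plane curves is an ample Cartier divisor on a normal degeneration of the plane, and we use Heegaard Floer homology to prove an analogue of the semigroup distribution property for this surface. As an application, we prove that smooth limits of plane curves of degree 11, 23, 31 or 59 are planar. This was conjectured by DeVleming and Stapleton, who proved it in degree 7. In every degree, we describe the surfaces that carry limits with no irrational pencil.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge4$, let $g=(d-1)(d-2)/2$, and let $P_d\subset M_g$ be the locus of smooth complex plane curves of degree $d$. A \emph{smooth limit of degree $d$} is a curve in the closure of $P_d$ in $M_g$. It is \emph{planar} if it belongs to $P_d$.

Non-planar limits exist in every composite degree. Mori asked whether, in dimension at least three, smooth limits of hypersurfaces of prime degree are always hypersurfaces~\cite{Mori}. The analogue for curves fails in degree 5~\cite{Gri}. DeVleming and Stapleton~\cite{DS} extended this example to all Markov numbers larger than 2 by using \emph{Manetti surfaces}, the log terminal $\Q$-Gorenstein degenerations of $\CP^2$~\cite{Man,HP}. They made two conjectures, for a prime $p$:
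\begin{itemize}
\item[(B)] every smooth limit of degree $p$ is a Cartier divisor on a Manetti surface;
\item[(C)] if $p$ is not a Markov number, then $P_p$ is closed in $M_g$.
\end{itemize}
They proved (B) for $p=5$ and (C) for $p=7$. We settle the next case and three more.

\begin{thm}\label{t:primes}
If $p\in\{11,23,31,59\}$, then every smooth limit of degree $p$ is planar. That is, $P_p$ is closed in $M_g$.
\end{thm}

The idea comes from the work of Bodn\'ar, Celoria and Golla on cuspidal curves of positive genus~\cite{BCG}, which extends that of Borodzik and Livingston~\cite{BL}; see also~\cite{BHL}. The complement of a neighbourhood of a plane curve has trivial intersection form. The Ozsv\'ath--Szab\'o inequality applied to it compares a counting function of the singularity with the triangular numbers
\[
\Delta_j=\frac{(j+1)(j+2)}2 .
\]
Our curves are smooth, so we apply this idea to a singular \emph{surface} containing them.

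\begin{thm}\label{t:main}
Let $C$ be a smooth limit of degree $d$. Then $C$ is an ample divisor in the smooth locus $\Yr$ of a normal projective degeneration $Y$ of $\CP^2$, and there is a Weil divisor $L$ on $Y$ with $C\sim dL$ and $K_Y\sim-3L$. Moreover, if $A$ is a divisor on the minimal resolution of $Y$ with $A|_{\Yr}\sim jL$, then
\[
\chi(\O(A))\le\Delta_j .
\]
\end{thm}

In prime degree we turn this inequality into an identity (Proposition~\ref{p:distribution}), which reduces Theorem~\ref{t:primes} to a short computation. The same computation covers $p=7$.

Normal degenerations of $\CP^2$ with rational singularities have recently been classified. Assuming a conjecture of Wahl, Canedo and Urz\'ua showed that they are the Manetti surfaces together with six surfaces that are not log canonical~\cite{CU}. Wahl's conjecture was then proved by Beke, Park, Shin and Stipsicz~\cite{BPSS}. These two preprints are used only for the following statement.

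\begin{cor}\label{c:pencil}
Let $C$ be a smooth limit of degree $d$ that has no map of degree at least $2$ onto a curve of positive genus. Then $C$ is a Cartier divisor on a Manetti surface or on one of the six surfaces of~\cite{CU}. In particular, {\rm(B)} and {\rm(C)} hold for such limits for all primes, with at most six exceptions.
\end{cor}

\begin{rmk}
We do not determine all primes $p$ for which $P_p$ is closed. Our numerical conditions have solutions for some primes, for instance whenever $p\equiv1\pmod4$, and we make no claim about limits with an irrational pencil in those degrees. For $p=43$ and $p=47$ our tests leave a few cases that we have not excluded.
\end{rmk}

\subsection*{Organisation of the paper}
We construct the surface $Y$ in Section~\ref{s:deg}, and we complete the proof of Theorem~\ref{t:main} in Section~\ref{s:top}. Section~\ref{s:ruling} describes a ruling of $Y$ and contains the proof of Corollary~\ref{c:pencil}. The distribution identity is proved in Section~\ref{s:distribution}, and Theorem~\ref{t:primes} in Section~\ref{s:primes}.

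\section{Degenerations of the plane}\label{s:deg}

Let $C$ be a smooth limit of degree $d$. There is a smooth projective family $\cC\to T$ over a smooth affine curve, with fibre $C$ over $0\in T$, whose restriction to $T^*=T\setminus\{0\}$ is a family of curves of degree $d$ in $\CP^2\times T^*$. We allow ourselves to shrink $T$ and to make finite base changes, and we assume that $0$ is cut out by a function $\tau$.

A \emph{ruling} is a morphism from a surface to a smooth curve with general fibre $\CP^1$. For a normal surface $Y$, we write $\pi\colon\tY\to Y$ for the minimal resolution and $E$ for its reduced exceptional divisor.

\begin{prop}\label{p:ambient}
The family $\CP^2\times T^*$ extends to a flat projective family $\cY\to T$ containing $\cC$, whose central fibre $Y$ has the following properties.
\begin{itemize}
\item[(i)] $Y$ is normal, and $C$ is an ample divisor contained in $\Yr$.
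\item[(ii)] The class of a line specialises to a Weil divisor $L$ with $C\sim dL$ and $K_Y\sim-3L$.
\item[(iii)] $h^0(Y,jL)\ge\Delta_j$ for $j\ge-2$.
\item[(iv)] If $F$ is the general fibre of a ruling of $\tY$, then $F\cdot(E+C)\ge3$.
\end{itemize}
\end{prop}

We start from the limit of $(\CP^2,\cC_\tau)$ as a stable pair, as Hassett does for quartics~\cite{Has}. That its boundary is $C$ itself is also observed in~\cite{DS}.

\begin{proof}
\emph{Step 1: the stable limit.}
By the valuative criterion for stable pairs~\cite{Ko23}, the family of pairs extends to a projective family $(\cX,\cD)\to T$ such that $(\cX,\cD+X_0)$ is log canonical and $K_\cX+\cD$ is relatively ample. Here $X_0$ is the central fibre. Since $X_0$ is Cartier, no log canonical centre of $(\cX,\cD)$ lies in $X_0$. Hence $(\cX,\cD)$ is plt.

Replace $\cX$ with a small $\Q$-factorial modification~\cite[Corollary 1.37]{Ko13}. Now $K_\cX+\cD$ is relatively nef, and it is big on each component of $X_0$. The surface $\cD$ is normal~\cite[Proposition 5.51]{KM}.

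At the generic point of a curve in $\cD\cap X_0$, the pair $(\cX,\cD+X_0)$ is a cyclic quotient singularity with its two toric boundary branches~\cite[Theorem 4.15]{KM}. The branch $X_0$ is Cartier, so $\cX$ is smooth there. By adjunction, $K_\cD=(K_\cX+\cD)|_\cD$ is relatively nef and $(\cD,X_0|_\cD)$ is log canonical. Thus $\cD$ has canonical singularities, and its minimal resolution is the relatively minimal model $\cC$. The fibres of $\cC$ are irreducible, so $\cD=\cC$.

We claim that $\cX$ is smooth along $\cD$. The divisor $\cD$ is Cartier outside a finite set. At a point of this set, consider the local index-one cover of $\cD$. The preimage of $\cD$ is the boundary of a plt pair, so it is a normal germ. It is \'etale over the complement of a point in the smooth germ $\cD$, so the cover has degree one. Therefore $\cD$ is Cartier and smooth, which proves the claim. As $\tau|_\cD$ is a submersion, $X_0$ is smooth along $C$. In particular a single component $X_1$ of $X_0$ meets $\cD$.

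\emph{Step 2: the contraction.}
We use Zariski's argument for removing base points. The bundle $\O(\cD)|_\cD$ has degree $d^2$ on each fibre, so it is relatively ample. For large $n$ the maps
\[
H^1(\cX,(n-1)\cD)\to H^1(\cX,n\cD)
\]
are therefore surjective. These are finite modules over $\O(T)$, so the maps are eventually bijective. Then all sections of $\O(n\cD)|_\cD$ lift to $\cX$, and $n\cD$ has no base points.

Let $\cX\to\cY$ be the associated contraction, with $\cY$ normal. It contracts exactly the complete curves disjoint from $\cD$. So it is an isomorphism near $\cD$ and over $T^*$, and it maps the components of $X_0$ other than $X_1$ to points. The central fibre $Y_0$ is irreducible. It is generically reduced and Cartier in a normal variety, hence reduced. It is smooth along the ample divisor $C$, so its singular set is finite.

Let $\cL\subset\cY$ be the closure of $(\text{line})\times T^*$. All fibres are integral, so after shrinking $T$ we have $\cC\sim d\cL$ and $K_\cY\sim-3\cL$. Restricting gives (ii) on the normalisation $Y$ of $Y_0$.

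Since $-K_Y$ is ample, $h^2(\O_Y)=h^0(K_Y)=0$, and so $\chi(\O_Y)\le1$. On the other hand $\chi(\O_{Y_0})=1$ by flatness, and $\chi(\O_Y)-\chi(\O_{Y_0})$ is the length of $\O_Y/\O_{Y_0}$. Hence $Y=Y_0$, which proves (i).

The module $H^0(\cY,j\cL)$ is torsion-free of rank $\Delta_j$ over $\O(T)$, and a section that vanishes on $\Yr$ is divisible by $\tau$. This proves (iii).

\emph{Step 3: rulings.}
The restriction of $K_\cX+\cD$ to the normalisation of $X_1$ is big. It has the form $K+D'+C$ for a log canonical pair, where $D'$ is disjoint from $C$ and hence exceptional over $Y$. Let $S$ be a common resolution of $X_1$ and $\tY$, and let $E_S$ be the reduced exceptional divisor of $S\to Y$. Then $K_S+E_S+C$ is big, so it has positive degree on $F$. This degree is $-2+F\cdot(E+C)$, which proves (iv).
\end{proof}

From now on $Y$ denotes this surface. Note that $L^2=1$ and $L\cdot C=d$. Since the resolution is minimal,
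\begin{equation}\label{e:Z}
K_{\tY}=\pi^*K_Y-Z
\end{equation}
for an effective exceptional $\Q$-divisor $Z$. So $-K_{\tY}$ is big and $\tY$ is birationally ruled. With $h=h^1(\O_{\tY})$, we have
\begin{equation}\label{e:noether}
K_{\tY}^2=10-8h-b_2(\tY).
\end{equation}

\section{Topology}\label{s:top}

Let $Y^\circ$ be the complement of small conical neighbourhoods of the singular points of $Y$. The map $\cY\to T$ is a submersion along $Y^\circ$, so $Y^\circ$ embeds in a nearby fibre. This gives decompositions
\[
\tY=Y^\circ\cup N_E,\qquad \CP^2=Y^\circ\cup M,
\]
where $N_E$ is a regular neighbourhood of $E$ and $M$ is the union of the Milnor fibres. The vertical tangent bundle and $\O(\cL)$ are complex vector bundles on the smooth locus of $\cY\to T$. So the canonical spin$^c$ structures of $\tY$ and $\CP^2$ agree on $Y^\circ$, and $L$ agrees there with the hyperplane class.

\begin{lemma}\label{l:form}
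The intersection form of $M$ vanishes, and $Y$ has no Du Val points. Moreover, $C$ and the components of $E$ form a basis of $H^2(\tY;\Q)$.
\end{lemma}

\begin{proof}
A class in $H_2(M)$ is disjoint from a surface of degree $d$, so it vanishes in $H_2(\CP^2)$. This proves the first claim. The second follows, because the Milnor fibre of a Du Val point contains a sphere of square $-2$.

A nonzero class orthogonal to $C$ and to the components of $E$ has negative square, by the Hodge index theorem. It vanishes on $N_E$, so it is dual to a class in $H_2(Y^\circ;\Q)$. This is impossible, since $Y^\circ\subset\CP^2$.
\end{proof}

We need the inequality of Ozsv\'ath and Szab\'o only for $4$-manifolds bounded by $S^3$, whose correction term is zero.

\begin{thm}[{\cite[Theorems 9.6 and 9.15]{OS}}]\label{t:OS}
If $W$ is a smooth, closed, oriented $4$-manifold with $b_2^+(W)=0$, then $c_1(\mathfrak s)^2+b_2(W)\le0$ for every spin$^c$ structure $\mathfrak s$ on $W$.
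\end{thm}

In~\cite{BCG} the correction terms of the boundary $3$-manifold are computed by knot Floer homology. Here we cap off the boundary with a plumbing instead.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:ambient}, only the inequality remains. Let $W=N_E\cup(-M)$. A class in $H_2(W;\Q)$ orthogonal to the components of $E$ comes from $M$. By Lemma~\ref{l:form}, the intersection form vanishes on the space of such classes. The forms of $W$ and $N_E$ are nondegenerate, so this space is zero. Hence $W$ is negative definite, its second homology is rationally spanned by the components of $E$, and $b_2(W)=b_2(\tY)-1$.

Twist the canonical spin$^c$ structure of $\tY$ by $A$, and that of $\CP^2$ by $\O(j)$. The results agree on $Y^\circ$, so their restrictions to $N_E$ and $M$ glue to a spin$^c$ structure $\mathfrak s$ on $W$. On $N_E$ we have $c_1(\mathfrak s)=2A-K_{\tY}$. The pushforward of this class to $Y$ is $(2j+3)L$, so
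\[
c_1(\mathfrak s)^2=(2A-K_{\tY})^2-(2j+3)^2 .
\]
Theorem~\ref{t:OS} and~\eqref{e:noether} give $4A\cdot(A-K_{\tY})\le(2j+3)^2-9+8h$. By Riemann--Roch,
\[
\chi(\O(A))=1-h+\tfrac12A\cdot(A-K_{\tY})\le\Delta_j.\qedhere
\]
\end{proof}

\section{The ruling}\label{s:ruling}

If $Y=\CP^2$, then $C$ is planar. In this section we suppose that $Y\ne\CP^2$. Rulings like the following one appear in the work of B\u adescu~\cite{Bad}, and the argument for $h=0$ follows Manetti~\cite{Man}.

\begin{lemma}\label{l:ruling}
There is a ruling $f\colon\tY\to B$ such that $E$ has exactly one horizontal component $\Sigma$, and $\Sigma$ is a section. If $F$ is a fibre and $k=C\cdot F$, then $2\le k\le2d/3$.
\end{lemma}

\begin{proof}
For any ruling, \eqref{e:Z} gives
\begin{equation}\label{e:ZF}
Z\cdot F+3k/d=2 .
\end{equation}

Suppose that $h>0$, and take the ruling over a curve of genus $h$. Let $\Sigma$ be a horizontal component of $E$, with coefficient $z$ in $Z$. It has positive arithmetic genus, so
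\[
0=(K_{\tY}+Z)\cdot\Sigma\ge(K_{\tY}+\Sigma)\cdot\Sigma+(z-1)\Sigma^2\ge(z-1)\Sigma^2 .
\]
Thus $z\ge1$, and \eqref{e:ZF} gives $E\cdot F\le1$. If $E\cdot F=0$, then the general fibre lies in $\Yr$ and $L\cdot F=k/d=2/3$, which is absurd.

Suppose that $h=0$. Choose a birational morphism from $\tY$ to a Hirzebruch surface $\F_e$, with $e$ maximal. By \eqref{e:Z} and Proposition~\ref{p:ambient}(iii) we have $h^0(-K_{\tY})\ge10$, which forces $e\ge4$. No point of the negative section $\Sigma$ is blown up, since otherwise an elementary transformation would increase $e$. As $K_{\tY}\cdot\Sigma>0$, the curve $\Sigma$ lies in $E$ and in the base locus of $|-K_{\tY}|$.

Let $\Sigma'$ be another horizontal component of $E$. Then $K_{\tY}\cdot\Sigma'\ge0$, so containing $\Sigma'$ imposes at most one condition on $|-K_{\tY}|$. On $\F_e$, the image of $\Sigma'$ has class $a\Sigma+bF$ with $a\ge1$ and $b\ge ae$. Hence $h^0(-K_{\tY}-\Sigma-\Sigma')\le h^0(\F_e,2F)=3$. This gives $h^0(-K_{\tY})\le4$, a contradiction.

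The bounds on $k$ follow from Proposition~\ref{p:ambient}(iv) and from \eqref{e:ZF}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pencil}]
If $h>0$, then $C\to B$ is a map of degree $k\ge2$ onto a curve of positive genus. So $h=0$. Since also $H^2(\O_Y)=0$, the Leray spectral sequence shows that $Y$ has rational singularities. The first claim follows from~\cite{CU,BPSS}.

If $d=p$ is prime, then $pK_Y\sim-3C$ is Cartier, so the index of $K_Y$ is $1$ or $p$. None of the six surfaces has index $1$, because rational Gorenstein singularities are Du Val. So each of them can occur for at most one prime. On a Manetti surface other than $\CP^2$, the index is a nontrivial product of Markov numbers~\cite{HP}, so in that case $p$ is a Markov number.
\end{proof}

For the rest of the paper $d=p$ is prime, and we set
\[
t=p/k\ge3/2 .
\]
This fraction is in lowest terms. By Lemma~\ref{l:form}, $L\equiv tF$ numerically on $Y$.

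\subsection{Multiple fibres}

By Lemma~\ref{l:form}, $E$ has $b_2(\tY)-1$ components. So each fibre of $f$ has exactly one component outside $E$. Let $P_1,\dots,P_s\in B$ be the points with reducible fibre. Over $P_l$, the component $R_l$ outside $E$ is the only $(-1)$-curve of the fibre. Its multiplicity $\mu_l$ is therefore at least $2$, and it divides $k=\mu_l\,C\cdot R_l$.

The generic fibre of $\Yr\to B$ is an affine line. So $L\sim f^*\Theta$ on $\Yr$, for a $\Q$-divisor $\Theta=\sum c_PP$ of degree $t$ on $B$. Its coefficient $c_l$ at $P_l$ lies in $\frac1{\mu_l}\Z$, and its other coefficients are integers.

\begin{lemma}\label{l:tip}
Each $R_l$ meets the rest of its fibre in a single point.
\end{lemma}

\begin{proof}
The fibre is a tree. If the claim fails, some connected component of $E$ lies inside the fibre, and it is contracted to a rational singular point of $Y$. Near this point both $\mu_lL$ and $pL$ are Cartier. Hence so are $L$ and $K_Y$, and the point is Du Val. This contradicts Lemma~\ref{l:form}.
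\end{proof}

Contract each reducible fibre onto its component meeting $\Sigma$. We obtain a $\CP^1$-bundle $S\to B$, in which $\Sigma^2=-e$, say.

Fix $l$ and drop it from the notation. Choose a coordinate $x$ on $B$ at $P_l$, and a fibre coordinate $y$ with $\Sigma=\{y=\infty\}$. The valuation $v=\frac1\mu\operatorname{ord}_R$ is the order in $x$ along a finite Puiseux series $y(x)$ whose last term is $\xi x^\rho$, with $\xi$ generic.

Let $\gamma_1<\dots<\gamma_r$ be the characteristic exponents of this series. Let $\nu_a$ be the common denominator of $\gamma_1,\dots,\gamma_a$, so that $\nu_0=1$ and $\nu_r=\mu$. By Lemma~\ref{l:tip}, $R$ arises by blowing up a smooth point of the reduced fibre. This means that $\gamma_{r+1}:=\rho$ lies in $\frac1\mu\Z$ and exceeds $\gamma_r$. Define
\[
\alpha_a=\gamma_1+\sum_{b<a}\frac{\gamma_{b+1}-\gamma_b}{\nu_b},\qquad \alpha=\alpha_{r+1},
\]
and
\begin{equation}\label{e:delta}
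\delta=1-\frac1\mu+\rho-\alpha=1-\frac1\mu+\sum_{a=1}^r\Big(1-\frac1{\nu_a}\Big)(\gamma_{a+1}-\gamma_a).
\end{equation}

We recall three standard facts about such valuations~\cite{Mac}, \cite[Chapters 2--4 and 6]{FJ}.
\begin{itemize}
\item[(V1)] The form $dx\wedge dy$ has order $\mu(1+\rho)-1$ along $R$. The images in $S$ of two general discs transverse to $R$ have intersection number $\mu^2\alpha$.
\item[(V2)] There are \emph{key polynomials} $U_1,\dots,U_{r+1}$, monic in $y$, with $\deg U_a=\nu_{a-1}$ and $v(U_a)=\nu_{a-1}\alpha_a$. For each $i\ge0$ there is a unique product $V_i=\prod U_a^{i_a}$ of degree $i$ with $0\le i_a<\nu_a/\nu_{a-1}$ for $a\le r$. Setting $\varphi(i)=v(V_i)$, we have
\[
v\Big(\sum_i g_i(x)V_i\Big)=\min_i\big(\operatorname{ord}g_i+\varphi(i)\big).
\]
\item[(V3)] For $a\le r$, the numbers $\varphi(i)$ with $0\le i<\nu_a$ represent each class of $\frac1{\nu_a}\Z/\Z$ once.
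\end{itemize}
By (V2), $i\alpha-\varphi(i)=\sum_{a\le r}i_a\nu_{a-1}(\alpha-\alpha_a)$. This is at most $\sum_{a\le r}(\nu_a-\nu_{a-1})(\alpha-\alpha_a)$, which equals $\rho-\alpha$. Thus
\begin{equation}\label{e:phi}
0\le i\alpha-\varphi(i)\le\rho-\alpha .
\end{equation}

From now on we write $\rho_l,\alpha_l,\delta_l,\varphi_l$ for the invariants $\rho,\alpha,\delta,\varphi$ of the fibre over $P_l$.

\begin{lemma}\label{l:numerical}
We have
\begin{equation}\label{e:global}
t^2=e-\sum_l\alpha_l,\qquad (t-1)(t-2)=2h+\sum_l\delta_l .
\end{equation}
Moreover $\delta_l\ge1-1/\mu_l^2$, and $\delta_l\ge1$ if $c_l\in\Z$.
\end{lemma}

\begin{proof}
The image of $C$ in $S$ is disjoint from $\Sigma$, so it has square $k^2e$. Over $P_l$, the curve $C$ meets only $R_l$, with intersection number $k/\mu_l$. By (V1), $p^2=k^2e-\sum k^2\alpha_l$. This is the first identity.

We have $K_S\equiv-2\Sigma+(2h-2-e)F$. On $Y$ we have $R_l\equiv F/\mu_l$ and $K_Y\equiv-3tF$. So (V1) gives
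\[
-3t=2h-2-e+\sum_l(1+\rho_l-1/\mu_l).
\]
Adding the first identity gives the second.

In \eqref{e:delta} each difference $\gamma_{a+1}-\gamma_a$ is at least $1/\mu$, so $\delta\ge1-1/\mu^2$. If $r\ge2$ or $\rho-\gamma_r\ge2/\mu$, then $\delta\ge1-1/\mu^2+1/(2\mu)\ge1$.

In the remaining case, $\rho=\gamma_1+1/\mu$. A principal vertical divisor on $\Yr$ is pulled back from $B$. So $K_Y\sim-3L$ and (V1) imply $3c_l\equiv1/\mu-\rho=-\gamma_1\pmod\Z$. In particular $c_l\notin\Z$.
\end{proof}

The next lemma uses cycles modelled on the pinwheels of~\cite{ES}.

\begin{lemma}\label{l:coprime}
Let $k_l$ be the denominator of $c_l$. The $k_l$ are pairwise coprime, and their product is $k$.
\end{lemma}

\begin{proof}
Take a disc transverse to $R_l$ that covers a small disc $D_l\ni P_l$ with degree $\mu_l$. Over $\partial D_l$, the map $\Yr\to B$ is a bundle with contractible fibres. So the boundary of our disc is homologous there to $\mu_l$ times a loop. We obtain a $2$-cycle modulo $\mu_l$ in $\Yr\cap f^{-1}(D_l)$, whose intersection number with $L$ is $\mu_lc_l$.

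These cycles are pairwise disjoint, and we may assume that they lie in $Y^\circ\subset\CP^2$. Hence, for $l\ne l'$,
\[
(\mu_lc_l)(\mu_{l'}c_{l'})\equiv0\pmod{\gcd(\mu_l,\mu_{l'})} .
\]

Let $\ell$ be a prime factor of $k$. The sum $\sum c_l\equiv t\pmod\Z$ has denominator $k$, and $k_l\mid\mu_l\mid k$ for every $l$. So for some $l$ the integers $k_l$, $\mu_l$ and $k$ contain the same power of $\ell$. Then $\mu_lc_l$ is prime to $\ell$. For $l'\ne l$, the congruence shows that the $\ell$-part of $\mu_{l'}$ divides $\mu_{l'}c_{l'}$. That is, $\ell\nmid k_{l'}$.
\end{proof}

\section{The distribution identity}\label{s:distribution}

Let $\varphi_P=\varphi_l$ if $P=P_l$, and $\varphi_P=0$ at all other points of $B$. Define
\[
D(j,i)=\sum_{P\in B}\fl{jc_P+\varphi_P(i)}-ie .
\]
The sums of these numbers play the role of the semigroup counting function in~\cite{BCG}.

\begin{prop}\label{p:distribution}
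If $N\ge1$ and $Nt-3<j<Nt$, then
\[
\sum_{i=0}^{N-1}\big(D(j,i)+1-h\big)=\Delta_j .
\]
\end{prop}

\begin{proof}
Sections of $jL$ over the preimage in $\Yr$ of an open set of $B$ are polynomials in $y$. Let $\cE_N$ be the sheaf on $B$ of those of degree less than $N$. By (V2), taking leading coefficients identifies $\cE_{i+1}/\cE_i$ with a line bundle of degree $D(j,i)$. So the sum in the statement is $\chi(\cE_N)$.

\emph{The lower bound.} We have $0\le\{jc_l+\varphi_l(i)\}\le1-1/\mu_l$, where braces denote the fractional part. With \eqref{e:phi} and \eqref{e:global}, this gives
\[
t(j-it)\ \ge\ D(j,i)\ \ge\ t(j-it)-\sum_l\delta_l=2h-2+t\big(j+3-(i+1)t\big).
\]
Hence $D(j,i)<0$ for $i\ge N$, and $D(j,i)>2h-2$ for $i<N$. It follows that $H^0(Y,jL)=H^0(\cE_N)$ and $H^1(\cE_N)=0$. By Proposition~\ref{p:ambient}(iii), $\chi(\cE_N)\ge\Delta_j$.

\emph{The upper bound.} Let $\sigma\colon\tY\to Y'$ contract the vertical components of $E$, and let $f'\colon Y'\to B$ be the induced map. The surface $Y'$ is projective with rational singularities, and its divisors are numerically spanned by $\Sigma$ and $F$. The Weil divisor $G=jf'^*\Theta+(N-1)\Sigma$ satisfies $f'_*\O(G)=\cE_N$.

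We have $(G-K_{Y'})\cdot F=N+1>0$. So $G-K_{Y'}+f'^*H$ is nef and big for any divisor $H$ of large degree on $B$. Sakai's vanishing theorem~\cite[Theorem 5.1]{Sak} says that $H^1(K+G')=0$ for a nef and big Weil divisor $G'$ on a normal projective surface. Thus $H^1(Y',G+f'^*H)=0$, and therefore $R^1f'_*\O(G)=0$.

Let $A$ be minimal among the divisors on $\tY$ with $\sigma_*A=G$ and $\sigma_*\O(A)=\O(G)$. If $A$ had negative degree on a contracted curve, we could subtract that curve. So $A$ is $\sigma$-nef, and $R^1\sigma_*\O(A)=0$ because the singularities are rational~\cite[Theorem 12.1]{Lip}. Hence
\[
\chi(\cE_N)=\chi(\O(G))=\chi(\O(A)).
\]
Since $A|_{\Yr}\sim jL$, Theorem~\ref{t:main} gives $\chi(\cE_N)\le\Delta_j$.
\end{proof}

Write $t=J+\theta$, with $J\in\Z$ and $0<\theta<1$, and let $\Phi(j)=\sum_l\{jc_l\}$. For $N=1$, the proposition says that $jt-\Phi(j)+1-h=\Delta_j$ for $j=J-2,J-1,J$. By \eqref{e:global}, for these three values of $j$,
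\begin{equation}\label{e:three}
\sum_l\delta_l=2\Phi(j)+(t-j-1)(t-j-2).
\end{equation}
Subtracting these equations from one another, we get
\begin{equation}\label{e:peak}
\Phi(J-1)-\Phi(J-2)=\theta,\qquad \Phi(J-1)-\Phi(J)=1-\theta .
\end{equation}

When only one of the $k_l$ is larger than $1$, the last characteristic exponent gives an identity that no longer involves the surface.

\begin{prop}\label{p:one}
Suppose that $k_l=k$ for some $l$. Then there are integers $n$, $q$, $\beta$, $h'$ with
\[
2\le n<p,\qquad q\ge1,\qquad n\beta=p^2+q,\qquad \gcd(n,\beta)=1,
\]
such that, whenever $1\le N\le n$ and $Np/n-3<j<Np/n$,
\begin{equation}\label{e:star}
\sum_{i=0}^{N-1}\Big(\fl{\frac{jp-i\beta}n}+1-h'\Big)=\Delta_j . \tag{$\star$}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{l:coprime}, all the other coefficients of $\Theta$ are integers, so $\Phi(j)=\{j\theta\}$. By \eqref{e:peak}, $\Phi(J)<\theta$, and hence $\Phi(J)\le\theta-1/k$. Then \eqref{e:three} gives
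\[
\sum\delta_{l'}\le2\theta-2/k+(1-\theta)(2-\theta)<2-2/k .
\]
A second reducible fibre would make this sum at least $2-1/k^2$, by Lemma~\ref{l:numerical}. So there is only one, and it has $\mu=k$. We return to the notation of Section~\ref{s:ruling} for this fibre.

Let $\nu=\nu_{r-1}$ and define
\[
n=k/\nu,\qquad \beta=k\big(\nu e-v(U_r)\big),\qquad q=k(\rho-\gamma_r).
\]
By (V3), $v(U_r)$ generates $\frac1k\Z/\frac1\nu\Z$, so $\beta$ is an integer prime to $n$. By (V2) and \eqref{e:global},
\[
n\beta=k^2(e-\alpha_r)=k^2(e-\alpha)+k(\rho-\gamma_r)=p^2+q .
\]

For $0\le i'<\nu$ and $0\le i<n$ we have $\varphi(i'+\nu i)=\varphi(i')+i\,v(U_r)$. Hence
\[
D(j,i'+\nu i)=\fl{\frac{jp-i\beta}k+\varphi(i')}-i'e .
\]
Sum over $i'$, using (V3) and Hermite's identity $\sum_{a<\nu}\fl{z+a/\nu}=\fl{\nu z}$. We find
\[
\sum_{i'<\nu}\big(D(j,i'+\nu i)+1-h\big)=\fl{\frac{jp-i\beta}n}+1-h',
\]
for an integer $h'$ independent of $i$ and $j$. Now apply Proposition~\ref{p:distribution} with $\nu N$ in place of $N$.
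\end{proof}

\section{Proof of Theorem~\ref{t:primes}}\label{s:primes}

Let $p\in\{7,11,23,31,59\}$, and suppose that $C$ is a non-planar smooth limit of degree $p$. Then $Y\ne\CP^2$, so the results of Sections~\ref{s:ruling} and~\ref{s:distribution} apply. Since $k\ge2$, Lemma~\ref{l:coprime} shows that at least one $k_l$ is larger than $1$.

\subsection{One denominator}

Suppose that exactly one is. Take $n,q,\beta,h'$ from Proposition~\ref{p:one}. Write $p=nm+u$ with $0<u<n$, and let $w\in[0,n)$ be the residue of $mu$ modulo $n$.

For $N=1$, the identity \eqref{e:star} holds at $j=m-2,m-1,m$. So $\fl{jp/n}$ increases first by $m$ and then by $m+1$. This is equivalent to
\begin{equation}\label{e:A}
w<u\quad\text{and}\quad 2u\le n+w .
\end{equation}
The case $j=m$ also gives $h'=(mp-w)/n+1-\Delta_m$, which we rewrite as
\[
(p-n)(p-2n)-2n^2h'=(n-u)(2n-u)+2wn .
\]

For $N=n$ and $j=p-1$, the numbers $jp-i\beta$ run over all residues modulo $n$. So \eqref{e:star} reads $p^2-3p+2n-2nh'=(n-1)(\beta+1)$. Since $n\beta=p^2+q$, this is
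\[
(p-n)(p-2n)-2n^2h'=(n-1)(n+q).
\]
Comparing the last two displays,
\begin{equation}\label{e:B}
\Lambda:=(n-u)(2n-u)+2wn=(n-1)(n+q).
\end{equation}

If $n>p/2$, then $m=1$ and $w=u$, which contradicts \eqref{e:A}. The table lists every $n<p/2$ that satisfies \eqref{e:A}, with the corresponding value of $\Lambda$.
\[
\begin{array}{c|l}
p&(n,\Lambda)\\ \hline
7&\text{none}\\
11&(4,21)\\
23&(5,34),\ (8,105),\ (9,70)\\
31&(9,124),\ (11,180),\ (12,133)\\
59&(4,21),\ (9,106),\ (13,166),\ (17,472),\\
&(20,741),\ (21,646),\ (22,555),\ (23,468)
\end{array}
\]
By \eqref{e:B}, $n-1$ divides $\Lambda$. This leaves five cases, and in each of them $q$, $\beta$ and $h'$ are determined. Two fail because $\gcd(n,\beta)>1$. The other three fail \eqref{e:star} with $N=2$.
\[
\begin{array}{ccccc|l}
p&n&q&\beta&h'&\text{contradiction}\\ \hline
11&4&3&31&0&j=4:\quad 11+3+2\ne15\\
23&8&7&67&0&j=4:\quad 11+3+2\ne15\\
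31&11&7&88&0&\gcd(n,\beta)=11\\
59&4&3&871&87&j=28:\quad 413+195+2-174\ne435\\
59&20&19&175&0&\gcd(n,\beta)=5
\end{array}
\]

\subsection{Several denominators}

Suppose now that at least two of the $k_l$ are larger than $1$. They are coprime, so Lemma~\ref{l:numerical} gives
\[
(t-1)(t-2)\ge\tfrac34+\tfrac89 .
\]
As $t\ge3/2$, this implies $t>2.87$, that is, $k<p/2.87$. Also, $k$ is not a prime power.

This excludes $p=7$ and $p=11$, and leaves the values of $k$ in the table below. Each has two prime factors. So exactly two coefficients of $\Theta$, say $c_1$ and $c_2$, are not integers, and their fractional parts are determined by $c_1+c_2\equiv t\pmod\Z$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|cc|ccc}
p&k&J&\{c_1\},\{c_2\}&\Phi(J-2)&\Phi(J-1)&\Phi(J)\\ \hline
23&6&3&1/2,\ 1/3&5/6&2/3&1/2\\
31&6&5&1/2,\ 2/3&1/2&2/3&5/6\\
31&10&3&1/2,\ 3/5&11/10&1/5&13/10\\
59&6&9&1/2,\ 1/3&5/6&2/3&1/2\\
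59&10&5&1/2,\ 2/5&7/10&3/5&1/2\\
59&12&4&2/3,\ 1/4&5/6&3/4&2/3\\
59&14&4&1/2,\ 5/7&3/7&9/14&6/7\\
59&15&3&1/3,\ 3/5&14/15&13/15&4/5\\
59&18&3&1/2,\ 7/9&23/18&5/9&5/6\\
59&20&2&3/4,\ 1/5&0&19/20&9/10
\end{array}
\]
By \eqref{e:peak}, $\Phi(J-1)$ must exceed both of its neighbours. This happens only in the last row. There $\mu_1\ge4$ and $\mu_2\ge5$, so Lemma~\ref{l:numerical} gives
\[
\frac{741}{400}=(t-1)(t-2)\ge\frac{15}{16}+\frac{24}{25}=\frac{759}{400}.
\]
This contradiction completes the proof of Theorem~\ref{t:primes}.\qed

\begin{thebibliography}{99}

\bibitem{Bad} L.~B\u adescu, \emph{Normal projective degenerations of rational and ruled surfaces}, J. Reine Angew. Math. \textbf{367} (1986), 76--89.

\bibitem{BPSS} M.~Beke, H.~Park, D.~Shin, and A.~I. Stipsicz, \emph{Normal complex surface singularities with rational homology disk smoothings}, arXiv:2610.20991.

\bibitem{BCG} J.~Bodn\'ar, D.~Celoria, and M.~Golla, \emph{Cuspidal curves and Heegaard Floer homology}, Proc. Lond. Math. Soc. \textbf{112} (2016), 512--548.

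\bibitem{BHL} M.~Borodzik, M.~Hedden, and C.~Livingston, \emph{Plane algebraic curves of arbitrary genus via Heegaard Floer homology}, Comment. Math. Helv. \textbf{92} (2017), 215--256.

\bibitem{BL} M.~Borodzik and C.~Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma \textbf{2} (2014), e28.

\bibitem{CU} M.~Canedo and G.~Urz\'ua, \emph{Degenerations of the complex projective plane with only rational singularities}, arXiv:2607.19348.

\bibitem{DS} K.~DeVleming and D.~Stapleton, \emph{Smooth limits of plane curves of prime degree and Markov numbers}, J. \'Ec. polytech. Math. \textbf{11} (2024), 683--731.

\bibitem{ES} J.~D. Evans and I.~Smith, \emph{Markov numbers and Lagrangian cell complexes in the complex projective plane}, Geom. Topol. \textbf{22} (2018), 1143--1180.

\bibitem{FJ} C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math., vol. 1853, Springer, 2004.

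\bibitem{Gri} E.~E. Griffin, \emph{Families of quintic surfaces and curves}, Compositio Math. \textbf{55} (1985), 33--62.

\bibitem{HP} P.~Hacking and Yu.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

\bibitem{Has} B.~Hassett, \emph{Stable log surfaces and limits of quartic plane curves}, Manuscripta Math. \textbf{100} (1999), 469--487.

\bibitem{Ko13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{Ko23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

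\bibitem{Mac} S.~MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem{Man} M.~Manetti, \emph{Normal degenerations of the complex projective plane}, J. Reine Angew. Math. \textbf{419} (1991), 89--118.

\bibitem{Mori} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{Sak} F.~Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984), 877--887.

\end{thebibliography}

\end{document}
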